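\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rd}{\R^d}
\newcommand{\Pol}{\mathcal P}
\newcommand{\V}{V_0^{m,p}(\Omega)}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\title[Bernstein numbers of optimal Sobolev embeddings]{An elementary proof of the sharp estimates of Bernstein numbers for optimal Sobolev embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 47B06, 46B50}
\keywords{Sobolev embeddings, Bernstein numbers, finitely strictly singular operators, extreme points}

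\begin{document}

\begin{abstract}
A short proof is given of the theorem of Lang and Mihula that the Bernstein numbers of the $m$-th order Sobolev embedding into the optimal Lebesgue space have the exact order $n^{-m/d}$. One argument covers the whole range $1\le p<d/m$. The change of density and the entropy estimates of the original proof are replaced by the choice of an extreme point of a finite-dimensional convex set. The companion result, that the embedding into the optimal Lorentz space is not strictly singular and has all Bernstein numbers equal to its norm, is also proved.
\end{abstract}
\maketitle

\section{Introduction}

Sobolev embeddings cease to be compact at the critical exponent, but some of them keep a weaker property: every subspace of large dimension contains a function whose target norm is small compared with its Sobolev norm. This property is called finite strict singularity, and it is quantified by the decay of the Bernstein numbers $b_n$.

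We consider the embeddings
\begin{align}
I&\colon \V \to L^{p^*}(\Omega) \label{eq:Leb}
\intertext{and}
I&\colon \V \to L^{p^*,p}(\Omega), \label{eq:Lor}
\end{align}
where $\Omega\subseteq\rd$ is a nonempty bounded open set, $1\le m<d$, $p\in[1,d/m)$ and $p^*=dp/(d-mp)$. The first target is the smallest possible Lebesgue space, and the second is the smallest possible rearrangement-invariant space (see \cite{KP,Pe}).

Bourgain and Gromov \cite{BG} proved that \eqref{eq:Leb} is finitely strictly singular when $m=p=1$. Lang and Mihula \cite[Theorems~3.3 and~3.4]{LMi} treated all $m$ and $p$. They showed that $b_n(I)$ is comparable to $n^{-m/d}$ for \eqref{eq:Leb}, while $b_n(I)=\|I\|$ for \eqref{eq:Lor}. The difficult part is the upper bound for \eqref{eq:Leb}. Their proof of it uses Lewis's change of density and entropy estimates of Bourgain, Lindenstrauss and Milman. For $p<2$ it also needs bounds on $K$-convexity, cotype and $2$-summing constants.

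A shorter route to finite strict singularity was found by Chuah, Lang and Yao \cite{CLY}. They factor the embedding through two Besov spaces, using real interpolation and, for $p=1$, an $L^1$ estimate of Spector. They then apply to wavelet coefficients a lemma of Milman (\cite{Mi}, see also \cite[Lemma~4]{Pl}): every $n$-dimensional subspace of $c_0$ contains a nonzero vector that attains its maximal modulus at $n$ or more coordinates. Their method applies to many Sobolev--Lorentz embeddings, but for \eqref{eq:Leb} it gives only $b_n(I)\le C_\varepsilon n^{-m/d+\varepsilon}$. Earlier, Lang and Musil \cite{LMu} had used a refinement of Milman's lemma for embeddings into continuous functions.

In this paper we obtain the sharp bound with neither the local theory of Banach spaces nor Besov spaces and wavelets. Let $[u]$ be the supremum of the normalized moments of $u$ of order less than $m$ over all dyadic cubes. Given an $n$-dimensional subspace $X_n$ of $\V$, we take any extreme point $u$ of the set $\{u\in X_n\colon [u]\le1\}$ and show that
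\begin{equation}\label{eq:chain}
n\le C\int_\Omega|u|^{p^*}\qquad\text{and}\qquad \int_\Omega|u|^{p^*}\le C\int_\Omega|\nabla^m u|^p.
\end{equation}
The upper bound follows at once. The first inequality comes from summing a geometric series, and the second from the Sobolev--Poincar\'e inequality and the Besicovitch covering theorem. The point is to count the extremal moments by means of the \emph{target} norm. This needs no sequence-space description of the Sobolev space, loses nothing in the exponent, and works for $p=1$ without change.

The ingredients have the following origins. The extreme point argument is the standard proof of Milman's lemma, and its use for \eqref{eq:Leb} goes back to \cite{CLY}. The counting uses the truncation familiar from the Marcinkiewicz interpolation theorem. The second inequality in \eqref{eq:chain} is a variant of the improved Sobolev inequalities in \cite{CDPX,Le,PP,VS}. We prove it directly, with a Besicovitch covering by balls of equal mass. This device goes back to Rozenblum \cite{Ro}, and in \cite{LMi} it is applied to the Lewis density. The lower bounds come from a shortened form of the construction in \cite[Proposition~3.1]{LMi}. No result from the works just listed is used in the proofs.

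Section~\ref{sec:prel} fixes the notation and states the classical facts that we need. Section~\ref{sec:main} contains three auxiliary results, followed by the theorems on the Lebesgue target (Theorem~\ref{thm:Leb}) and on the Lorentz target (Theorem~\ref{thm:Lor}).

\section{Preliminaries}\label{sec:prel}

For a bounded linear operator $T\colon X\to Y$ between Banach spaces, the \emph{Bernstein numbers} are
\begin{equation*}
b_n(T)=\sup_{\substack{X_n\subseteq X\\ \dim X_n=n}}\ \inf_{x\in X_n\setminus\{0\}}\frac{\|Tx\|_Y}{\|x\|_X},\qquad n\in\N.
\end{equation*}
Clearly $b_n(T)\le\|T\|$. The operator is \emph{finitely strictly singular} if $b_n(T)\to0$. It is \emph{strictly singular} if it is not bounded from below on any infinite-dimensional closed subspace of $X$.

From now on, $\Omega$, $d$, $m$, $p$ and $p^*$ are as in the introduction, so that
\begin{equation*}
\frac1p-\frac1{p^*}=\frac md.
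\end{equation*}
The constants $c_1,c_2,\dots$ depend only on $d$, $m$ and $p$. Functions on $\Omega$ are real-valued and are extended by zero to $\rd$. The space $\V$ consists of those $u$ whose extension is $m$ times weakly differentiable in $\rd$ and for which the norm
\begin{equation*}
\|u\|_{\V}=\Big(\int_\Omega|\nabla^m u|^p\Big)^{1/p}
\end{equation*}
is finite. Here $|\nabla^m u|$ is the $\ell_p$-norm of the vector of derivatives of order $m$. It vanishes a.e.\ outside $\Omega$, since weak derivatives vanish a.e.\ on the zero set of a function.

For $q\in[p,p^*]$, the norm of the \emph{Lorentz space} $L^{p^*,q}(\Omega)$ is
\begin{equation*}
\|u\|_{L^{p^*,q}(\Omega)}=\Big(\int_0^\infty t^{\frac q{p^*}-1}u^*(t)^q\dd t\Big)^{1/q},
\end{equation*}
where $u^*$ is the nonincreasing rearrangement of $|u|$. For $q=p^*$ this is the norm of $L^{p^*}(\Omega)$. It is classical that the identity $I_q\colon\V\to L^{p^*,q}(\Omega)$ is bounded (see \cite{KP,Pe}).

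For $z\in\rd$ and $h>0$, put
\begin{equation*}
u_{z,h}(y)=h^{d/p^*}u(z+hy),\qquad y\in\rd.
\end{equation*}
A change of variables gives, for every measurable $E\subseteq\rd$,
\begin{equation}\label{eq:scaling}
\|u_{z,h}\|_{L^{p^*}(E)}=\|u\|_{L^{p^*}(z+hE)},\qquad
\|\nabla^m u_{z,h}\|_{L^p(E)}=\|\nabla^m u\|_{L^p(z+hE)}.
\end{equation}
Since $u_{z,h}^*(t)=h^{d/p^*}u^*(h^dt)$, we also have, for $0\le a<b\le\infty$,
\begin{equation}\label{eq:scalingLor}
\int_{a/h^d}^{b/h^d}t^{\frac q{p^*}-1}u_{z,h}^*(t)^q\dd t=\int_a^b t^{\frac q{p^*}-1}u^*(t)^q\dd t.
\end{equation}

Let $\Pol_{m-1}$ be the space of polynomials on $\rd$ of degree less than $m$, and let $D$ be its dimension. The \emph{Sobolev--Poincar\'e inequality} (see \cite[Chapter~1]{Maz}) states that for every ball $B$ and every $v\in W^{m,p}(B)$ there is $P\in\Pol_{m-1}$ with
\begin{equation}\label{eq:SP}
\|v-P\|_{L^{p^*}(B)}\le c_1\|\nabla^m v\|_{L^p(B)}.
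\end{equation}
By \eqref{eq:scaling}, the constant does not depend on $B$.

The \emph{Besicovitch covering theorem} (see \cite[Theorem~2.7]{Mat}) states the following. If each point of a bounded set $A\subseteq\rd$ is the center of a given closed ball, then an at most countable subfamily $\{B_k\}$ of these balls covers $A$ and satisfies $\sum_k\chi_{B_k}\le c_2$.

Finally, let $Q_0=[0,1)^d$. A \emph{dyadic cube} is a set $Q=z+hQ_0$ with $h\in\{2^k\colon k\in\Z\}$ and $z\in h\Z^d$. For such a cube, a multi-index $\beta$ with $|\beta|<m$, and $u\in L^{p^*}(\rd)$, we define
\begin{equation*}
\Lambda_{Q,\beta}u=\int_{Q_0}u_{z,h}(y)\,y^\beta\dd y\qquad\text{and}\qquad [u]=\sup_{Q,\beta}|\Lambda_{Q,\beta}u|.
\end{equation*}
There are $D$ functionals for each cube, and
\begin{equation}\label{eq:moment}
|\Lambda_{Q,\beta}u|\le|Q|^{\frac1{p^*}-1}\int_Q|u|\le\|u\|_{L^{p^*}(\rd)}.
\end{equation}
If $[u]=0$, then $u$ has mean zero on every dyadic cube, and so $u=0$ a.e. Thus $[\,\cdot\,]$ is a norm on $L^{p^*}(\rd)$.

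\section{Bernstein numbers of the two embeddings}\label{sec:main}

Both lower bounds are obtained from disjointly supported dilates of one function.

\begin{proposition}\label{prop:lower}
Let $q\in[p,p^*]$. The norm $\|I_q\|$ does not depend on $\Omega$. For every $\lambda\in(0,\|I_q\|)$ there are $u_1,u_2,\ldots\in\V$ such that
\begin{equation}\label{eq:copies}
\Big\|\sum_j\alpha_ju_j\Big\|_{\V}=\|\alpha\|_{\ell_p}\qquad\text{and}\qquad
\Big\|\sum_j\alpha_ju_j\Big\|_{L^{p^*,q}(\Omega)}\ge\lambda\|\alpha\|_{\ell_q}
\end{equation}
for every finitely supported sequence $\alpha$. Consequently,
\begin{equation}\label{eq:lower}
b_n(I_q)\ge\|I_q\|\,n^{\frac1q-\frac1p}\qquad\text{for every $n\in\N$}.
\end{equation}
\end{proposition}

\begin{proof}
Let $u\in\V$. As $\Omega$ is bounded, $u_{z,h}$ is supported in any prescribed ball if $h$ is large enough and $z$ is suitably chosen. By \eqref{eq:scaling} and \eqref{eq:scalingLor}, it has the same Sobolev and Lorentz norms as $u$. This proves the first assertion.

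Choose $u$ with $\|u\|_{\V}=1$ and $0<a<b<\infty$ so that
\begin{equation*}
\int_a^b t^{\frac q{p^*}-1}u^*(t)^q\dd t\ge\lambda^q.
\end{equation*}
Fix pairwise disjoint balls $B_1,B_2,\ldots$ in $\Omega$. Take $u_j=u_{z_j,h_j}$ supported in $B_j$, with $h_j$ growing so fast that the intervals $J_j=(a/h_j^d,b/h_j^d)$ are pairwise disjoint. Let $v=\sum_j\alpha_ju_j$. The disjointness of the supports gives the equality in \eqref{eq:copies}. It also gives $|v|\ge|\alpha_ju_j|$, and hence $v^*\ge|\alpha_j|u_j^*$, for each $j$. By \eqref{eq:scalingLor},
\begin{equation*}
\|v\|_{L^{p^*,q}(\Omega)}^q\ge\sum_j|\alpha_j|^q\int_{J_j}t^{\frac q{p^*}-1}u_j^*(t)^q\dd t\ge\lambda^q\sum_j|\alpha_j|^q.
\end{equation*}
For \eqref{eq:lower}, apply \eqref{eq:copies} on the span of $u_1,\dots,u_n$, use H\"older's inequality $\|\alpha\|_{\ell_q}\ge n^{1/q-1/p}\|\alpha\|_{\ell_p}$ for $\alpha\in\R^n$, and let $\lambda\to\|I_q\|$.
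\end{proof}

The next two lemmas are the two inequalities in \eqref{eq:chain}. The first one involves no derivatives.

\begin{lemma}\label{lem:extreme}
Every $n$-dimensional subspace $X_n$ of $L^{p^*}(\rd)$ contains a function $u$ such that
\begin{equation*}
[u]\le1\qquad\text{and}\qquad n\le c_3\int_{\rd}|u|^{p^*},
\end{equation*}
where $c_3=2^{p^*+1}D$.
\end{lemma}

\begin{proof}
We first show that every $u\in L^{p^*}(\rd)$ satisfies
\begin{equation}\label{eq:count}
\#\{(Q,\beta)\colon|\Lambda_{Q,\beta}u|\ge1\}\le c_3\int_{\rd}|u|^{p^*}.
\end{equation}
Put $t_Q=|Q|^{-1/p^*}$, and let $N$ be the number of dyadic cubes $Q$ with $|\Lambda_{Q,\beta}u|\ge1$ for some $\beta$. For each of them, \eqref{eq:moment} gives
\begin{equation*}
1\le t_Q^{p^*-1}\int_Q|u|\le\frac12+t_Q^{p^*-1}\int_{Q\cap\{2|u|\ge t_Q\}}|u|.
\end{equation*}
For fixed $x$, the numbers $t_Q^{p^*-1}$ with $Q\ni x$ form a geometric progression with ratio $2^{d-d/p^*}\ge2^m\ge2$. The sum of those with $t_Q\le2|u(x)|$ is therefore at most $2(2|u(x)|)^{p^*-1}$. Summing over the cubes, we get
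\begin{equation*}
\frac N2\le\int_{\rd}|u(x)|\sum_{\substack{Q\ni x\\ t_Q\le2|u(x)|}}t_Q^{p^*-1}\dd x\le2^{p^*}\int_{\rd}|u|^{p^*},
\end{equation*}
and \eqref{eq:count} follows.

Now let $u$ be an extreme point of the compact convex set $\{v\in X_n\colon[v]\le1\}$, and put $A=\{(Q,\beta)\colon|\Lambda_{Q,\beta}u|=1\}$. In view of \eqref{eq:count}, it suffices to show that $\#A\ge n$. By \eqref{eq:count} applied to $2u$, only finitely many of the numbers $|\Lambda_{Q,\beta}u|$ exceed $1/2$. Hence
\begin{equation*}
\theta=\sup_{(Q,\beta)\notin A}|\Lambda_{Q,\beta}u|<1.
\end{equation*}
If $\#A<n$, there is a nonzero $v\in X_n$ with $\Lambda_{Q,\beta}v=0$ for all $(Q,\beta)\in A$, and we may normalize it so that $[v]=1-\theta$. Then $[u\pm v]\le1$, which contradicts the extremality of $u$.
\end{proof}

\begin{lemma}\label{lem:improved}
If $u\in\V$ and $[u]\le1$, then
\begin{equation*}
\int_\Omega|u|^{p^*}\le c_4\int_\Omega|\nabla^m u|^p.
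\end{equation*}
\end{lemma}

\begin{proof}
We claim that, for every closed ball $B\subseteq\rd$,
\begin{equation}\label{eq:local}
\|u\|_{L^{p^*}(B)}\le c_5\big(\|\nabla^m u\|_{L^p(B)}+1\big).
\end{equation}
Let $r$ be the radius of $B$, and let $Q=z+hQ_0$ be the dyadic cube that contains the center of $B$ and satisfies $h\sqrt d\le r<2h\sqrt d$. Write $B=z+hB'$ and $v=u_{z,h}$. Then $Q_0\subseteq B'\subseteq B_0$, where $B_0$ is the ball of radius $3\sqrt d$ about the origin. Let $P$ be the polynomial from \eqref{eq:SP} for $v$ and $B'$.

A polynomial in $\Pol_{m-1}$ whose moments of order less than $m$ on $Q_0$ all vanish is orthogonal to itself, and so it is zero. The equivalence of norms on $\Pol_{m-1}$ thus gives
\begin{equation*}
\|P\|_{L^{p^*}(B_0)}\le c_6\max_{|\beta|<m}\Big|\int_{Q_0}P(y)\,y^\beta\dd y\Big|\le c_6\big(1+\|v-P\|_{L^{p^*}(B')}\big).
\end{equation*}
The second inequality holds because the moments of $v$ on $Q_0$ are the numbers $\Lambda_{Q,\beta}u$, which lie in $[-1,1]$. Therefore
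\begin{equation*}
\|v\|_{L^{p^*}(B')}\le(1+c_6)c_1\|\nabla^m v\|_{L^p(B')}+c_6,
\end{equation*}
and \eqref{eq:local} follows from \eqref{eq:scaling}.

If $\|u\|_{\V}\le1$, then the Sobolev inequality gives
\begin{equation*}
\int_\Omega|u|^{p^*}\le\|I_{p^*}\|^{p^*}\|u\|_{\V}^{p^*}\le\|I_{p^*}\|^{p^*}\|u\|_{\V}^{p},
\end{equation*}
where $\|I_{p^*}\|$ depends only on $d$, $m$ and $p$ by Proposition~\ref{prop:lower}. Otherwise, by continuity in the radius, each point of $\Omega$ is the center of a closed ball $B$ of radius at most $\diam\Omega$ with $\int_B|\nabla^m u|^p=1$. Let $\{B_k\}$ be a subfamily of these balls given by the Besicovitch theorem. By \eqref{eq:local},
\begin{equation*}
\int_{B_k}|u|^{p^*}\le(2c_5)^{p^*}=(2c_5)^{p^*}\int_{B_k}|\nabla^m u|^p.
\end{equation*}
Summing over $k$, we obtain $\int_\Omega|u|^{p^*}\le(2c_5)^{p^*}c_2\int_\Omega|\nabla^m u|^p$.
\end{proof}

We can now prove \cite[Theorem~3.3]{LMi}.

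\begin{theorem}\label{thm:Leb}
Let $\Omega\subseteq\rd$ be a nonempty bounded open set, $m\in\N$, $m<d$, and $p\in[1,d/m)$. The embedding $I\colon\V\to L^{p^*}(\Omega)$ satisfies
\begin{equation*}
C_1n^{-\frac md}\le b_n(I)\le C_2n^{-\frac md}\qquad\text{for every $n\in\N$},
\end{equation*}
where $C_1=\|I\|$ and $C_2$ are positive constants that depend only on $d$, $m$ and $p$. Hence $I$ is finitely strictly singular.
\end{theorem}

\begin{proof}
Let $X_n$ be an $n$-dimensional subspace of $\V$. Regard it as a subspace of $L^{p^*}(\rd)$, and take $u\in X_n$ from Lemma~\ref{lem:extreme}. Put $M=\int_\Omega|u|^{p^*}$. Then $M\ge n/c_3$, and $\|u\|_{\V}^p\ge M/c_4$ by Lemma~\ref{lem:improved}. Therefore
\begin{equation*}
\frac{\|u\|_{L^{p^*}(\Omega)}}{\|u\|_{\V}}\le c_4^{1/p}M^{\frac1{p^*}-\frac1p}=c_4^{1/p}M^{-\frac md}\le c_4^{1/p}c_3^{m/d}\,n^{-\frac md}.
\end{equation*}
This is the upper bound. The lower bound and the assertion about $C_1$ follow from Proposition~\ref{prop:lower} with $q=p^*$.
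\end{proof}

The result for the Lorentz target, \cite[Theorem~3.4]{LMi}, needs only the proposition.

\begin{theorem}\label{thm:Lor}
Under the assumptions of Theorem~\ref{thm:Leb}, the embedding $I\colon\V\to L^{p^*,p}(\Omega)$ satisfies
\begin{equation*}
b_n(I)=\|I\|\qquad\text{for every $n\in\N$},
\end{equation*}
and it is not strictly singular.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:lower} with $q=p$. By \eqref{eq:lower} we have $b_n(I)\ge\|I\|$, and the reverse inequality always holds. By \eqref{eq:copies}, the functions $u_j$ are linearly independent and $\|v\|_{L^{p^*,p}(\Omega)}\ge\lambda\|v\|_{\V}$ on their span. This inequality extends by continuity to the closure of the span, which is an infinite-dimensional closed subspace.
\end{proof}

\begin{remark}
The intermediate targets can be handled by interpolation, a possibility mentioned in \cite{CLY} and attributed there to Mihula. Let $q\in[p,p^*]$ and write $1/q=(1-\theta)/p+\theta/p^*$. H\"older's inequality gives
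\begin{equation*}
\|u\|_{L^{p^*,q}(\Omega)}\le\|u\|_{L^{p^*,p}(\Omega)}^{1-\theta}\|u\|_{L^{p^*}(\Omega)}^{\theta},
\end{equation*}
and $\theta m/d=1/p-1/q$. Combining this with Theorem~\ref{thm:Leb} and \eqref{eq:lower}, we obtain
\begin{equation*}
\|I_q\|\,n^{\frac1q-\frac1p}\le b_n(I_q)\le\|I_p\|^{1-\theta}C_2^\theta\,n^{\frac1q-\frac1p}\qquad\text{for every $n\in\N$}.
\end{equation*}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG}
J.~Bourgain and M.~Gromov, Estimates of Bernstein widths of Sobolev spaces, in \emph{Geometric aspects of functional analysis (1987--88)}, Lecture Notes in Math. 1376, Springer, Berlin, 1989, 176--185.

\bibitem{CLY}
C.~Y. Chuah, J.~Lang and L.~Yao, A Bourgain--Gromov problem on non-compact Sobolev--Lorentz embeddings, arXiv:2502.05308.

\bibitem{CDPX}
A.~Cohen, R.~DeVore, P.~Petrushev and H.~Xu, Nonlinear approximation and the space $\mathrm{BV}(\R^2)$, \emph{Amer. J. Math.} 121 (1999), 587--628.

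\bibitem{KP}
R.~Kerman and L.~Pick, Optimal Sobolev imbeddings, \emph{Forum Math.} 18 (2006), 535--570.

\bibitem{LMi}
J.~Lang and Z.~Mihula, Different degrees of non-compactness for optimal Sobolev embeddings, \emph{J. Funct. Anal.} 284 (2023), 109880; arXiv:2211.07282.

\bibitem{LMu}
J.~Lang and V.~Musil, Strict $s$-numbers of non-compact Sobolev embeddings into continuous functions, \emph{Constr. Approx.} 50 (2019), 271--291; arXiv:1709.01404.

\bibitem{Le}
M.~Ledoux, On improved Sobolev embedding theorems, \emph{Math. Res. Lett.} 10 (2003), 659--669.

\bibitem{Mat}
P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, Cambridge, 1995.

\bibitem{Maz}
V.~Maz'ya, \emph{Sobolev spaces with applications to elliptic partial differential equations}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{Mi}
V.~D. Milman, Operators of class $C_0$ and $C_0^*$ (in Russian), \emph{Teor. Funktsi\u{\i} Funktsional. Anal. i Prilozhen.} 10 (1970), 15--26.

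\bibitem{PP}
G.~Palatucci and A.~Pisante, Improved Sobolev embeddings, profile decomposition, and concentration-compactness for fractional Sobolev spaces, \emph{Calc. Var. Partial Differential Equations} 50 (2014), 799--829.

\bibitem{Pe}
J.~Peetre, Espaces d'interpolation et th\'eor\`eme de Soboleff, \emph{Ann. Inst. Fourier (Grenoble)} 16 (1966), 279--317.

\bibitem{Pl}
A.~Plichko, Superstrictly singular and superstrictly cosingular operators, in \emph{Functional analysis and its applications}, North-Holland Math. Stud. 197, Elsevier, Amsterdam, 2004, 239--255.

\bibitem{Ro}
G.~V. Rozenblum, Distribution of the discrete spectrum of singular differential operators (in Russian), \emph{Dokl. Akad. Nauk SSSR} 202 (1972), 1012--1015.

\bibitem{VS}
J.~Van Schaftingen, Interpolation inequalities between Sobolev and Morrey--Campanato spaces: a common gateway to concentration-compactness and Gagliardo--Nirenberg interpolation inequalities, \emph{Port. Math.} 71 (2014), 159--175; arXiv:1308.1794.

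\end{thebibliography}

\end{document}
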